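# A maximum principle proof of the existence of weighted cscK metrics on Kähler varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Tô proved that a log terminal Kähler variety with a resolution of Fano type carries a singular weighted cscK metric when its weighted Mabuchi functional is coercive. We give a simpler proof, which shows that every finite energy minimizer is such a metric. One pointwise inequality replaces the integral Laplacian estimate and the Moser iteration of Chen–Cheng theory. We do not use the smooth existence theorem, openness of coercivity, or geodesic convexity.

## 1. Introduction

Let $(X,\omega)$ be a compact Kähler variety of dimension $n$ with log terminal singularities. Let $T\subset\mathrm{Aut}_{\rm red}(X)$ be a compact torus preserving $\omega$, with moment map $m_\omega$ and $P=m_\omega(X)$. Let $v,w\in C^\infty(\mathfrak t^\vee)$ with $v>0$ on $P$.

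A *singular $(v,w)$-cscK metric* is a current $\omega_\psi=\omega+dd^c\psi$, with $\psi$ bounded, $T$-invariant and $\omega$-psh, which on $X^{\rm reg}$ is a smooth Kähler metric satisfying $S_v(\omega_\psi)=w(m_\psi)$.

Let $\mathcal E$ be the space of $T$-invariant finite energy potentials, and let $M=M_{v,w}$ be the weighted Mabuchi functional on $\mathcal E$. It is *$T_{\mathbb C}$-coercive* if $M(\psi)\ge\delta\inf_{\sigma\in T_{\mathbb C}}d_1(\sigma\cdot\psi,0)-C$ for some $\delta>0$ and all $\psi$ of zero Monge–Ampère energy.

**Condition (A).** There is a $T$-equivariant resolution $\pi:Y\to X$, isomorphic over $X^{\rm reg}$, with a Kähler form $\omega_Y$, a quasi-psh function $\rho_1$ and a constant $K_1>0$ such that
$$\mathrm{Ric}(\omega_Y)\ge-K_1(\pi^*\omega+dd^c\rho_1),\qquad \int_Ye^{-K_1\rho_1}\omega_Y^n<\infty .$$

**Theorem.** *Assume that Condition (A) holds, that $\log v$ is concave on $P$, and that $M$ is invariant under adding constants.*

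1. *Every minimizer of $M$ on $\mathcal E$ is the potential of a singular $(v,w)$-cscK metric.*
2. *If $M$ is $T_{\mathbb C}$-invariant and $T_{\mathbb C}$-coercive, it has a minimizer.*

An extremal weight $w$ is chosen precisely so that both invariance properties hold. So the Theorem contains Theorem A of Pan–Tô [PT] in full.

### Previous results

For smooth $X$, existence under coercivity is due to Chen–Cheng [CC1, CC2] for cscK metrics and to He [He] for extremal metrics. For log-concave weights it is due to Di Nezza–Jubert–Lahdili [DJL1, DJL2] and Han–Liu [HL].

For singular $X$, Pan–Tô–Trusiani [PTT] treated cscK metrics on smoothable varieties, and Pan–Tô [PT] proved the weighted theorem under Condition (A). Liu [Liu] recently removed Condition (A) for unweighted cscK metrics on polarized varieties, using a fixed point argument and an integral Laplacian estimate. We do not remove Condition (A).

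To my knowledge, [PT] is the only earlier proof of the weighted singular theorem. It combines:

- (a) openness of coercivity on the resolution [BJT];
- (b) the smooth existence theorem [DJL2, HL], and the fact that smooth solutions minimize the Mabuchi functional;
- (c) an $L^\infty$ estimate;
- (d) an $L^p$ estimate for the Laplacian of the potential;
- (e) a local second order estimate by Moser iteration.

### What is new

**Steps (d) and (e) are replaced by the maximum principle.** We shift the logarithmic volume ratio to a function $H$ such that one Kähler form $\chi$ appears in the equations for both $\mathrm{Ric}+dd^cH$ and $\Delta H$. The leading terms in the Laplacian of
$$e^{H/2}\big(|\partial H|^2+2\operatorname{tr}\chi\big)$$
then form a sum of squares (Lemma 3.1).

**Steps (a) and (b) are not needed.** We add to the Mabuchi functional a fixed large multiple of a $J$-functional, centred at an approximate minimizer. The sum controls the entropy directly. The penalty vanishes in the limit, although its coefficient stays fixed.

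We keep a short form of (c). Part 1 of the Theorem is stronger than [PT], which produces one regular minimizer. Taking $Y=X$ gives a new proof of the smooth existence theorems for $T_{\mathbb C}$-coercive functionals.

### Borrowed ideas

The quantity $e^{F/2}|\partial F|^2$, the auxiliary Monge–Ampère equation, and twisting by an approximate minimizer come from [CC1, CC2]. Our $L^\infty$ argument follows the variants of Deruelle–Di Nezza (see [DJL1, §4]) and Guo–Phong [GP]. We use Condition (A) as in [BJT, PT], and the barrier $\rho$ is Tsuji's trick. Combining a gradient estimate with the Schwarz lemma is familiar from the Kähler–Ricci flow [ST]. The penalized equation lies on Chen's continuity path [Ch, Has] and is one step of Rubinstein's Ricci iteration [Rub].

## 2. Notation and standard tools

### 2.1. Weighted calculus

All functions and forms are $T$-invariant. We use $dd^c=2i\partial\bar\partial$ and write real $(1,1)$-forms as $\theta=2i\theta_{j\bar k}dz^j\wedge d\bar z^k$. For a basis $(\xi_\alpha)$ of $\mathfrak t$, put $Z_\alpha=-2i\xi_\alpha^{1,0}$. These fields are holomorphic, and $Z_\alpha f$ is real when $f$ is real and invariant. A moment map of a closed form $\theta$ satisfies $\partial_{\bar k}m^\alpha_\theta=Z_\alpha^j\theta_{j\bar k}$.

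Closed $(1,1)$-forms always carry a moment map, and identities between them include their moment maps. We give $dd^cf$ the moment map $Z_\alpha f$. For a volume form $\mu$, we give $\mathrm{Ric}(\mu)=-dd^c\log\mu$ the moment map $-\mathrm{div}_\mu Z_\alpha$.

Let $g$ be a Kähler form whose moment map $m$ takes values in $P$. Put $\ell=\log v$ and $h=\ell(m)$, and write $\ell_\alpha,\ell_{\alpha\beta}$ for the derivatives of $\ell$ at $m$. Define
$$\nu=e^hg^n,\quad \operatorname{Tr}\theta=\operatorname{tr}_g\theta+\ell_\alpha m_\theta^\alpha,\quad Lf=\operatorname{Tr}dd^cf,\quad \mathrm{Ric}_v=\mathrm{Ric}(\nu),\quad S_v=\operatorname{Tr}\mathrm{Ric}_v .$$
Latin subscripts on functions denote covariant derivatives in a $g$-unitary frame. We write $\Delta f=f_{j\bar j}$, $|\partial f|^2=f_jf_{\bar j}$ and $\theta[f]=\theta_{i\bar j}f_{\bar i}f_j$. The definitions give
$$m^\alpha_{\bar j}=Z_\alpha^j,\qquad m^\alpha_{ij}=0,\qquad Lf=\Delta f+h_{\bar j}f_j=\Delta f+h_jf_{\bar j},\qquad Lm^\alpha=-m^\alpha_{\mathrm{Ric}_v}.\tag{2.1}$$
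On a compact manifold $L$ is self-adjoint for $\nu$, and $\int fLf\,\nu=-\int|\partial f|^2\nu$. When $g$ varies in the direction $dd^cf$, we have $\dot m^\alpha=Z_\alpha f$ and $\dot\nu=(Lf)\nu$.

Write $\mathrm{Ent}(\nu|\mu)=\int\log(\nu/\mu)\,\nu$. The inequality $xy\le x\log x+e^y$ gives
$$\int f\,\nu\le\mathrm{Ent}(\nu|\mu)+\int e^f\mu.\tag{2.2}$$

### 2.2. The resolution

Write $\omega$ also for $\pi^*\omega$, and put $U=\pi^{-1}(X^{\rm reg})$.

By Atiyah–Guillemin–Sternberg, the moment image of a Kähler form on $Y$ is the convex hull of its values at the fixed points. It is therefore unchanged when $dd^c\varphi$ is added. The set $P$ is a limit of such polytopes and lies in no hyperplane, so it is convex with nonempty interior.

Condition (A) does not depend on the choice of $\omega_Y$. After averaging, rescaling and translating the moment map, we may assume that $\omega_Y$ is invariant and $m_{\omega_Y}(Y)\subset P$. Put
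$$dV=\omega_Y^n,\qquad R=\mathrm{Ric}(dV),\qquad \omega_\varepsilon=(1-\varepsilon)\omega+\varepsilon\omega_Y\quad(0<\varepsilon\le\tfrac12).$$
Let $\mathcal H_\varepsilon$ be the set of smooth invariant $\varphi$ with $\omega_\varphi:=\omega_\varepsilon+dd^c\varphi>0$. A subscript $\varphi$ refers to this metric. Whenever an additive constant matters, **potentials are normalized to have supremum $0$**.

We have $m_\varphi(Y)\subset P$ for all $\varphi\in\mathcal H_\varepsilon$. In particular, $\operatorname{Tr}_\varphi\theta-\operatorname{tr}_\varphi\theta$ is bounded in terms of $\sup|m_\theta|$.

Likewise $|Z_\alpha f|\le C$ for all smooth invariant $\omega_Y$-psh functions $f$. By decreasing regularization [Dem], an invariant quasi-psh function $f$ is therefore uniformly Lipschitz along each flow line of $\operatorname{Re}Z_\alpha$ on which it is not identically $-\infty$. In particular $Z_\alpha f\in L^\infty$.

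Let $\mu_X=e^\gamma dV$ be the adapted measure used to define $M$. Its Ricci form $\theta_X$ is smooth on $X$, so $\pm\theta_X\le C\omega_\varepsilon$. By Poincaré–Lelong,
$$R=\theta_X+dd^c\gamma-4\pi\sum a_i[D_i],\qquad \int_{D_i}\omega_\varepsilon^{n-1}=O(\varepsilon),\tag{2.3}$$
where the $D_i$ are the exceptional divisors, taken with moment map $0$.

Since $X$ is log terminal, $e^{\delta|\gamma|}$ is integrable for both $dV$ and $\mu_X$ when $\delta$ is small. By (2.2), a measure has finite entropy relative to $dV$ if and only if it has finite entropy relative to $\mu_X$.

**Lemma 2.1 (barriers).** *There are invariant quasi-psh functions $\rho,\kappa$ on $Y$, constants $K>0$ and $p_0>1$, and a smooth equivariant modification $Y'\to Y$, isomorphic over $U$, with the following properties.*

- **(B1)** *$\rho$ is smooth on $U$ and has logarithmic poles along every component of the divisor $Y'\setminus U$. The forms $\omega_\varepsilon+dd^c\rho$ on $U$, for $0\le\varepsilon\le\frac12$, extend to a compact family of Kähler forms on $Y'$.*
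- **(B2)** *$K\rho\le\kappa\le0$, $\ R+dd^c\kappa\ge-K\omega_\varepsilon$, and $e^{-\kappa}\in L^{p_0}(dV)$.*

*Proof.* The non-Kähler locus of $\{\omega\}$ is its null locus $Y\setminus U$ [CT]. So the class contains a Kähler current smooth on $U$ [Bou, Thm. 3.17], which we average over $T$. Demailly's regularization [Dem] gives a Kähler current whose analytic singularities are defined by a multiplier ideal of the averaged current. This ideal is invariant and has zero set $Y\setminus U$.

Principalize the ideal equivariantly and subtract a small exceptional divisor. This gives $\frac12\omega+dd^c\rho=\omega'+[D']$ on $Y'$, where $\omega'$ is an invariant Kähler form and $D'$ is an effective real divisor with support $Y'\setminus U$. Normalize $\rho\le0$. This proves (B1).

Condition (A) gives $\kappa\le0$ with $R+dd^c\kappa\ge-K_1\omega$ and $e^{-\kappa}\in L^1$. Both properties survive averaging over $T$, the second by Jensen's inequality. For large $k$ we also have $R+dd^c(k\rho)\ge-k\omega$. Replace $\kappa$ by $\max(\kappa,k\rho)$, and use the openness theorem [Ber] to find $p_0$. ∎

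Fix $p\in(1,p_0)$. For a *fixed* $\varepsilon>0$, properties (B1) and (B2) also hold trivially with $\rho=\kappa=0$ and $U=Y'=Y$, with constants depending on $\varepsilon$.

### 2.3. Functionals

Let $w_\varepsilon=w+c_\varepsilon$, with the constant $c_\varepsilon$ chosen below. For a closed form or current $\theta$, define on $\mathcal H_\varepsilon$
$$G^\theta_\varepsilon(\varphi)=\int_0^1\!dt\int_Y\varphi\,\big(w_\varepsilon(m_{t\varphi})-\operatorname{Tr}_{t\varphi}\theta\big)\nu_{t\varphi},\qquad E_v(\varphi)=\int_0^1\!dt\int_Y\varphi\,\nu_{t\varphi}.\tag{2.4}$$
Their differentials are $(w_\varepsilon(m_\varphi)-\operatorname{Tr}_\varphi\theta)\nu_\varphi$ and $\nu_\varphi$ [Lah, Lemmas 3, 4]. Self-adjointness of $L$ gives, for any invariant distribution $f$,
$$G_\varepsilon^{\theta+dd^cf}(\varphi)=G_\varepsilon^\theta(\varphi)-\int f(\nu_\varphi-\nu_0).\tag{2.5}$$
The Mabuchi functional of $(Y,\omega_\varepsilon)$ and its differential are
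$$M_\varepsilon(\varphi)=\mathrm{Ent}(\nu_\varphi|dV)+G^R_\varepsilon(\varphi)-\int\gamma\,\nu_0,\qquad dM_\varepsilon=\big(w_\varepsilon(m_\varphi)-S_v(\omega_\varphi)\big)\nu_\varphi .$$
Choose $c_\varepsilon$ so that $\int(w_\varepsilon(m_0)-\operatorname{Tr}_0R)\nu_0=0$. This says that $M_\varepsilon$ is invariant under adding constants. Since $M$ has the same invariance, (2.3) gives $c_\varepsilon\to0$. By (2.3) and (2.5),
$$M_\varepsilon(\varphi)=\mathrm{Ent}(\nu_\varphi|\mu_X)+G_\varepsilon^{\theta_X}(\varphi)+O(\varepsilon\|\varphi\|_\infty).\tag{2.6}$$

On $X$, by definition, $M(\psi)=\mathrm{Ent}(\nu_\psi|\mu_X)+G(\psi)$. Here $\nu_\psi$ and $G=G_0^{\theta_X}$ are the extensions to $\mathcal E$ constructed in [BJT, §3]; see also [AJL]. We use only their basic properties:

- **(E)** $G$ is $d_1$-continuous and bounded on $d_1$-bounded sets. The map $\psi\mapsto\nu_\psi$ is continuous from $d_1$ to the weak topology, and $C^{-1}\omega_\psi^n\le\nu_\psi\le C\omega_\psi^n$. If $\psi$ is bounded and $C^2$ on $U$, then $\nu_\psi$ and $G(\psi)$ are given by the classical formulas on $U$.

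The last property is Bedford–Taylor locality. For polynomial weights, the measures involved come from ordinary mixed Monge–Ampère measures on an auxiliary fibre bundle, so they are local and do not charge analytic sets. General weights follow by approximation.

### 2.4. Results on the Monge–Ampère equation

- **(S1)** For smooth invariant $f>0$, the equation $\omega_\varphi^n=\mathrm{const}\cdot f\,dV$ has a solution in $\mathcal H_\varepsilon$ (Yau). As $\varepsilon\to0$, these solutions converge in $C^\infty_{\rm loc}(U)$ to the bounded solution on $X$ [EGZ], [BEGZ, §5]. For any $\varphi\in\mathcal H_\varepsilon$ and $q>1$, a bound on $\|\omega_\varphi^n/dV\|_{L^q}$ bounds $\|\varphi\|_\infty$ independently of $\varepsilon$ (Kołodziej; see [DGG, Thm. A]).

- **(S2)** There are $\delta_0,C>0$ with $\int e^{-\delta_0\varphi}dV\le C$ for all $\varepsilon$ and all $\varphi\in\mathcal H_\varepsilon$. On an $L^1$-compact family of $C\omega_Y$-psh functions with zero Lelong numbers, $e^{-\varphi}$ is bounded in every $L^q$, $q<\infty$ [Zer]. Elements of $\mathcal E$ have zero Lelong numbers on $Y$ [BBEGZ, Thm. 1.1].

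- **(S3)** A normalized $\psi\in\mathcal E$ is determined by $\omega_\psi^n$. The normalized $\psi$ with $\mathrm{Ent}(\omega_\psi^n|\mu_X)\le C$ form a $d_1$-compact set [BBEGZ, Thm. 2.17].

- **(S4)** Let $u$ be a smooth psh function on a ball, with $u$ and $\Delta u$ bounded and $\log\det(u_{j\bar k})$ bounded in $C^1$. Then $u$ is bounded in $C^{2,1/2}$ on smaller balls (Evans–Krylov; see [Wan]).

## 3. The pointwise inequality

**Lemma 3.1.** *Let $g,\chi$ be invariant Kähler forms on $U$. Assume that the moment map $m$ of $g$ takes values in $P$, and that $\chi$ has bisectional curvature at most $\frac12$. Suppose that a function $H$ satisfies*
$$\mathrm{Ric}_v+dd^cH=\chi+\eta-cg,\qquad LH=\operatorname{Tr}\chi+w_1(m),\tag{3.1}$$
*where $\eta\ge0$ is closed, $c$ is a constant and $w_1\in C^\infty(P)$. Put $\tau=\operatorname{tr}_g\chi$ and $W=|\partial H|^2+2\tau$. Then*
$$L\Big(e^{H/2}\big(W+|m|^2+a\big)\Big)\ge e^{H/2}(W-C).$$
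*The constants $a,C>0$ depend only on $n,P,v$ and on bounds for $c$, $\|w_1\|_{C^1}$, $|m_\eta|$, $|m_\chi|$, $|\partial m_\chi|_\chi$ and $|dd^cm_\chi|_\chi$.*

*Proof.* Write $LH=\tau+\sigma$, where $\sigma=\ell_\alpha m_\chi^\alpha+w_1(m)$, and put $N=\sum_\alpha|\partial m^\alpha|^2$. Then
$$|\sigma|\le C,\qquad|\partial\sigma|^2\le C(N+\tau),\qquad|Z_\alpha H|^2\le NW.$$
Conjugating $L$ by $e^{H/2}$ gives the operator
$$\hat Lf:=e^{-H/2}L(e^{H/2}f)=Lf+\operatorname{Re}\langle\partial f,\partial H\rangle+\Big(\frac W4+\frac\sigma2\Big)f .\tag{3.2}$$

*The gradient term.* Bochner's formula reads
$$\Delta|\partial H|^2=|H_{ij}|^2+|H_{i\bar j}|^2+2\operatorname{Re}\langle\partial\Delta H,\partial H\rangle+\mathrm{Ric}(g)[H].$$
Differentiating $(L-\Delta)H=\operatorname{Re}(h_{\bar k}H_k)$ gives
$$2\operatorname{Re}\langle\partial(L-\Delta)H,\partial H\rangle=(L-\Delta)|\partial H|^2+(dd^ch)[H]+\operatorname{Re}(h_{ij}H_{\bar i}H_{\bar j}).$$
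By (2.1), the last term equals $\ell_{\alpha\beta}(Z_\alpha H)(Z_\beta H)\le0$. This is our only use of log-concavity. Hence
$$L|\partial H|^2\ge|H_{ij}|^2+|H_{i\bar j}|^2+2\operatorname{Re}\langle\partial\tau+\partial\sigma,\partial H\rangle+\mathrm{Ric}_v[H].\tag{3.3}$$
We also have
$$\operatorname{Re}\langle\partial|\partial H|^2,\partial H\rangle=\operatorname{Re}(H_{ij}H_{\bar i}H_{\bar j})+(dd^cH)[H].\tag{3.4}$$

*The trace term.* Choose the frame so that $\chi_{j\bar k}=\lambda_j\delta_{jk}$ at the given point. Put $A_{ijk}=\nabla_i\chi_{j\bar k}$ and $\|A\|^2=\sum|A_{ijk}|^2/\lambda_k$. The Chern–Lu formula is
$$\Delta\tau=\|A\|^2+\langle\mathrm{Ric}(g),\chi\rangle-\sum_{i,j}\mathrm{Rm}^\chi_{i\bar ij\bar j},$$
and the last sum is at most $\tau^2/2$.

Taking the divergence of $\partial_{\bar k}m_\chi^\alpha=Z^j_\alpha\chi_{j\bar k}$ gives $\Delta m_\chi^\alpha=\langle dd^cm^\alpha,\chi\rangle+Z_\alpha\tau$. Therefore
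$$\langle dd^ch,\chi\rangle+\ell_\alpha Z_\alpha\tau=\ell_{\alpha\beta}\,\chi_{j\bar k}Z^j_\alpha\overline{Z^k_\beta}+\ell_\alpha\Delta m_\chi^\alpha\ge-C(1+\tau),$$
and so
$$L\tau\ge\|A\|^2+\langle\mathrm{Ric}_v,\chi\rangle-\tfrac12\tau^2-C(1+\tau).\tag{3.5}$$

*Completing the squares.* Insert (3.3)–(3.5) into (3.2) with $f=W$. Use $\mathrm{Ric}_v\ge\chi-dd^cH-cg$ and
$$\tfrac14W^2=\tfrac14|\partial H|^4+\tau|\partial H|^2+\tau^2 .$$
The terms $(dd^cH)[H]$ cancel, and so do the terms $\tau^2$. What remains is
$$\begin{aligned}\hat LW\ \ge\ &\Big(|H_{ij}|^2+\operatorname{Re}(H_{ij}H_{\bar i}H_{\bar j})+\tfrac14|\partial H|^4\Big)\\
+&\Big(|H_{i\bar j}|^2-2\langle dd^cH,\chi\rangle+2|\chi|^2\Big)\\
+&\Big(2\|A\|^2+4\operatorname{Re}\langle\partial\tau,\partial H\rangle+\tau|\partial H|^2+\chi[H]\Big)-C\big(1+W+\sqrt{NW}\big).\end{aligned}$$
The first bracket is $|H_{ij}+\frac12H_iH_j|^2$. The second is $|dd^cH-\chi|^2+|\chi|^2$.

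For the third, put $B_{ijk}=\frac12(H_i\chi_{j\bar k}+H_j\chi_{i\bar k})$. Since $\chi$ is closed, $A_{ijk}$ is symmetric in $i,j$. Hence
$$\sum_{i,j,k}\frac{A_{ijk}\overline{B_{ijk}}}{\lambda_k}=\langle\partial\tau,\partial H\rangle,\qquad\|B\|^2=\tfrac12\big(\tau|\partial H|^2+\chi[H]\big).$$
So the third bracket is exactly $2\|A+B\|^2$. We conclude that
$$\hat LW\ge-C\big(1+W+\sqrt{NW}\big).$$

*Lower order terms.* Take moment maps in the first equation of (3.1) and use (2.1). This gives $Lm^\alpha=Z_\alpha H+O(1)$. Thus
$$\hat L|m|^2=2N+2m^\alpha(Lm^\alpha+Z_\alpha H)+\Big(\frac W4+\frac\sigma2\Big)|m|^2\ge2N-C\sqrt{NW}-C .$$
Adding the last two inequalities gives $\hat L(W+|m|^2)\ge-C_1(1+W)$. Since $\hat L1=W/4+\sigma/2$, the lemma holds with $a=4(C_1+1)$. ∎

## 4. The penalized equation

For $u,\varphi\in\mathcal H_\varepsilon$ define
$$J_u(\varphi)=E_v(\varphi)-E_v(u)-\int(\varphi-u)\nu_\varphi,\qquad\text{so that}\quad dJ_u=L_\varphi(u-\varphi)\,\nu_\varphi.$$
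Integrate along $\varphi_t=u+t(\varphi-u)$ and use $\omega_{\varphi_t}\ge t\omega_\varphi$. This gives
$$J_u(\varphi)=\int_0^1t\,dt\int|\partial(\varphi-u)|^2_{\varphi_t}\nu_{\varphi_t}\ge C^{-1}\int d(\varphi-u)\wedge d^c(\varphi-u)\wedge\omega_\varphi^{n-1}\ge0.\tag{4.1}$$
The critical points of $M_\varepsilon+sJ_u$ are the solutions of
$$\nu_\varphi=e^{F+s(\varphi-u)}dV,\qquad L_\varphi F=\operatorname{Tr}_\varphi R-w_\varepsilon(m_\varphi),\tag{$*$}$$
where the first equation defines $F$.

### 4.1. The entropy bound

**Lemma 4.1.** *There are $s_0,C>0$, independent of $\varepsilon$, such that for all $s\ge s_0$ and $u,\varphi\in\mathcal H_\varepsilon$,*
$$M_\varepsilon(\varphi)+sJ_u(\varphi)\ge\Big(1-\frac1p\Big)\mathrm{Ent}(\nu_\varphi|dV)-\int e^{-p(\kappa+su)}dV-C .$$

*Proof.* Let $I=\int\varphi(\omega_\varepsilon^n-\omega_\varphi^n)$ be Aubin's functional. Integration by parts and (S2) give
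$$\int(-\varphi)\,\omega_\varepsilon^k\wedge\omega_\varphi^{n-k}\le\int(-\varphi)\,\omega_\varphi^n\le I+C\qquad(0\le k\le n).$$
The current $R+dd^c\kappa$ is at least $-K\omega_\varepsilon$ and has a bounded moment map. As $\varphi\le0$, (2.4) gives $G_\varepsilon^{R+dd^c\kappa}(\varphi)\ge-C(I+1)$. By (2.5) and $\kappa\le0$,
$$M_\varepsilon(\varphi)\ge\mathrm{Ent}(\nu_\varphi|dV)+\int\kappa\,\nu_\varphi-C(I+1).$$

Since $E_v(u)\le0$, we have $J_u(\varphi)\ge J_0(\varphi)+\int u\,\nu_\varphi$. When $v=1$, the functional $J_0$ is Aubin's $I-J$, which is at least $I/(n+1)$. So the equality in (4.1) gives $J_0\ge(\min_Pv)I/(n+1)$ in general. For large $s_0$ we obtain
$$M_\varepsilon(\varphi)+sJ_u(\varphi)\ge\mathrm{Ent}(\nu_\varphi|dV)+\int(\kappa+su)\nu_\varphi-C.$$
Now apply (2.2) to $f=-p(\kappa+su)$. ∎

### 4.2. A priori estimates

**Proposition 4.2.** *Consider smooth solutions of $(*)$ for which $s\ge0$, $\mathrm{Ent}(\nu_\varphi|dV)$ and $\int e^{-p(\kappa+su)}dV$ are bounded. The following estimates are uniform, also in $\varepsilon$.*

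1. *$\|\varphi\|_\infty\le C$.*
2. *On each compact subset of $U$, $\ C^{-1}\omega_Y\le\omega_\varphi\le Ce^{-su}\omega_Y$.*
3. *If $u$ is bounded in $C^1_{\rm loc}(U)$, then $\varphi$ and $F$ are bounded in $C^{2,1/2}_{\rm loc}(U)$. If $u$ is bounded in $C^\infty_{\rm loc}(U)$, so are $\varphi$ and $F$.*

*Proof.* Write $L=L_\varphi$. For a large constant $b\ge K+1$, put
$$f=F-b\varphi,\qquad H=f+b\rho,\qquad\chi=R+b(\omega_\varepsilon+dd^c\rho).$$
By (B1) we can fix $b$, independently of $\varepsilon$ and of the solution, so that on $U$:

- $b(\omega_\varepsilon+dd^c\rho)\pm R\ge\omega_\varepsilon+\omega_Y$;
- $\chi$ has bisectional curvature at most $\frac12$;
- $e^{b\rho/2}\big(1+|\partial\rho|^2_{\omega_Y}+\operatorname{tr}_{\omega_Y}\chi\big)\to0$ at $Y\setminus U$.

The second condition can be met because $\chi/b$ stays in a compact family of Kähler forms on $Y'$, so the curvature of $\chi$ is $O(1/b)$. The third can be met because the bracket has poles along $Y'\setminus U$ of order bounded independently of $b$.

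*Step 1: zero order estimates.* We have
$$|f|\le|\log(\nu_\varphi/dV)|+(b+s)|\varphi|+s|u|.$$
The entropy bound, (2.2) and (S2) therefore give $\int|f|\,\omega_\varphi^n\le C$. By Yau's theorem there is $\phi\in\mathcal H_\varepsilon$ with
$$\omega_\phi^n=\lambda\sqrt{1+f^2}\;\omega_\varphi^n,$$
for a constant $\lambda\in[C^{-1},1]$. The arithmetic–geometric mean inequality gives $L\phi\ge C^{-1}|f|^{1/n}-\operatorname{tr}_\varphi\omega_\varepsilon-C$.

For $\delta\in(0,1]$ consider
$$\Phi_+=F-b\varphi+\kappa+\delta\phi,\qquad\Phi_-=-F-b\varphi+b\rho+\delta\phi .$$
By $(*)$, (B2) and the choice of $b$, we have $L\Phi_\pm\ge\delta C^{-1}|f|^{1/n}-C$. Hence
$$|f|\le C_\delta\quad\text{at any maximum point of }\Phi_+\text{ or }\Phi_-.\tag{4.2}$$

This remains valid although $\kappa$ need not be smooth. At a maximum point of $\Phi_+$, the smooth function $\tilde\kappa=\max\Phi_+-f-\delta\phi$ touches $\kappa$ from above. At that point $R+dd^c\tilde\kappa\ge-K\omega_\varepsilon$ by the sub-mean value inequality, and $|Z_\alpha\tilde\kappa|\le C$ by the Lipschitz property in §2.2. So the same computation applies there to the constant function $f+\tilde\kappa+\delta\phi$.

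Since $\kappa,\phi\le0$, (4.2) gives $\Phi_+\le C_\delta$, that is,
$$f\le C_\delta-\kappa-\delta\phi.$$
Also $\nu_\varphi\le e^{f-su}dV$, and $t\mapsto\sqrt{1+t^2}\,e^t$ is increasing. So the densities of $\omega_\varphi^n$ and $\omega_\phi^n$ are both at most
$$C_\delta\,(1+|\kappa|+|\phi|)\,e^{-\delta\phi}\,e^{-\kappa-su}.$$
For a small fixed $\delta$, this is bounded in $L^{(1+p)/2}$ by Hölder's inequality and (S2). By (S1), $\varphi$ and $\phi$ are uniformly bounded. This proves 1.

It follows that $H\le f+\kappa\le C$. Moreover (4.2) now gives $\Phi_-\le C$, so $F\ge b\rho-C$. Therefore
$$2b\rho-C\le H\le C.\tag{4.3}$$

*Step 2: the second order estimate.* On $U$, the system $(*)$ gives
$$\mathrm{Ric}_v+dd^cH=\chi+s\omega_u-(b+s)\omega_\varphi,$$
$$LH=\operatorname{Tr}_\varphi\chi-b(n+\ell_\alpha m_\varphi^\alpha)-w_\varepsilon(m_\varphi).$$
Lemma 3.1 applies with $\eta=s\omega_u$. Its constants are uniform, because $m_u$ takes values in $P$ and $(\chi,m_\chi)$ ranges over a compact family of smooth data on $Y'$.

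The positive function $Q=e^{H/2}(W+|m_\varphi|^2+a)$ tends to $0$ at $Y\setminus U$. This follows from the third condition on $b$, since $f$ is smooth and $\omega_\varphi$ is Kähler on $Y$. So $Q$ attains its maximum in $U$. At that point $W\le C$ by Lemma 3.1, and $H\le C$ by (4.3). Thus $Q\le C$ everywhere, and
$$\operatorname{tr}_\varphi\omega_Y+|\partial H|_\varphi^2\le W\le Ce^{-H/2}\le Ce^{-b\rho}.\tag{4.4}$$
On compact subsets of $U$, (4.3) bounds $F$, so $\omega_\varphi^n\le Ce^{-su}dV$ there. Together with (4.4), this proves 2.

*Step 3: higher order estimates.* Suppose $u$ is bounded in $C^1_{\rm loc}(U)$. Then $\omega_\varphi$ is locally uniformly equivalent to $\omega_Y$. So $\varphi$ and $m_\varphi$ are bounded in $C^1_{\rm loc}$, and so is $F$ by (4.4). Now (S4) and the first equation of $(*)$ bound $\varphi$ in $C^{2,1/2}_{\rm loc}$. Schauder estimates for the second equation do the same for $F$. Differentiating the first equation and alternating between the two gives the higher estimates. ∎

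### 4.3. Solving the equation

**Proposition 4.3.** *Let $u_0\in\mathcal H_\varepsilon$ and $\delta>0$. There is $u\in\mathcal H_\varepsilon$ with $\|u-u_0\|_{C^1(Y)}\le\delta$ for which $(*)$, with $s=s_0$, has a solution $\varphi\in\mathcal H_\varepsilon$ satisfying*
$$M_\varepsilon(\varphi)+s_0J_u(\varphi)\le M_\varepsilon(u_0)+\delta .$$

*Proof.* The function $S_v(\omega_{u_0})-w_\varepsilon(m_{u_0})$ has $\nu_{u_0}$-mean zero, so it equals $L_{u_0}f_0$ for a smooth invariant $f_0$. For large $s_1>s_0$, let $u$ be $u_0+f_0/s_1$, normalized. Then $u_0$ is a critical point of $M_\varepsilon+s_1J_u$, and $s_1J_u(u_0)=O(1/s_1)$ by (4.1). Fix $s_1$ so large that $s_1J_u(u_0)\le\delta$ and $\|u-u_0\|_{C^1}\le\delta$.

Let $\Sigma$ be the set of $s\in[s_0,s_1]$ for which $M_\varepsilon+sJ_u$ has a smooth critical point with value at most $M_\varepsilon(u_0)+\delta$. Then $s_1\in\Sigma$.

*The set $\Sigma$ is closed.* Lemma 4.1 bounds the entropy of these critical points. Since $\varepsilon$ and $u$ are fixed, we may apply Proposition 4.2 with $\rho=\kappa=0$ and $U=Y$. It bounds the solutions in $C^\infty(Y)$ and bounds their metrics from below.

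*Every critical point is nondegenerate.* Write the equation as
$$\mathcal S(\varphi):=\operatorname{Tr}_\varphi\theta-w_2(m_\varphi)=0,\qquad\theta=\mathrm{Ric}_v-s\omega_u,\qquad w_2(m)=w_\varepsilon(m)-s(n+\ell_\alpha m^\alpha).$$
Its linearization in the direction $f$ is
$$\dot{\mathcal S}=-L^2f-\theta_{i\bar j}f_{\bar ij}+(\ell_{\alpha\beta}m^\alpha_\theta-\partial_\beta w_2)Z_\beta f .$$
At a solution, closedness of $\theta$ and (2.1) give
$$0=\mathcal S_if_{\bar i}=(\nabla_j\theta_{i\bar j}+h_j\theta_{i\bar j})f_{\bar i}+(\ell_{\alpha\beta}m^\alpha_\theta-\partial_\beta w_2)Z_\beta f.$$
Subtracting, we get $\dot{\mathcal S}=-L^2f-e^{-h}\nabla_j(e^h\theta_{i\bar j}f_{\bar i})$.

Commuting derivatives gives $(Lf)_{\bar i}=e^{-h}\nabla_j(e^hf_{\bar i\bar j})-(\mathrm{Ric}_v)_{j\bar i}f_{\bar j}$. Pairing this with $f_i$ yields $\int(Lf)^2\nu=\int(|f_{ij}|^2+\mathrm{Ric}_v[f])\nu$. Therefore
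$$-\int f\dot{\mathcal S}\,\nu=\int\big((Lf)^2-\theta[f]\big)\nu=\int\big(|f_{ij}|^2+s\,\omega_u[f]\big)\nu,$$
which is positive unless $f$ is constant.

Consider $\varphi\mapsto\mathcal S(\varphi)\nu_\varphi$ as a map from invariant $C^{4,1/2}$ potentials modulo constants to invariant $C^{1/2}$ top forms of integral zero. Its derivative at a solution is injective and is a compact perturbation of the isomorphism $f\mapsto-(L^2f)\nu$. So it is invertible.

*Conclusion.* By the implicit function theorem and elliptic regularity, every solution lies on a $C^1$ branch $s\mapsto\varphi_s$ of smooth solutions. Since $\varphi_s$ is a critical point,
$$\frac d{ds}\big(M_\varepsilon(\varphi_s)+sJ_u(\varphi_s)\big)=J_u(\varphi_s)\ge0 .$$
So the critical value does not increase when $s$ decreases. Hence $\min\Sigma$ cannot exceed $s_0$. ∎

## 5. Proof of the Theorem

**Lemma 5.1.** *Let $\varepsilon_j\to0$. Let $\varphi_j\in\mathcal H_{\varepsilon_j}$ be uniformly bounded and converge to $\varphi$ in $C^2_{\rm loc}(U)$. Then $\varphi$ extends to a bounded element of $\mathcal E$, and*
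$$\liminf M_{\varepsilon_j}(\varphi_j)\ge M(\varphi).$$
*If also $\omega_{\varphi_j}^n\le C\,dV$, then $M_{\varepsilon_j}(\varphi_j)\to M(\varphi)$.*

*Proof.* Bounded psh functions extend across analytic sets, so $\varphi\in\mathcal E$. We use (2.6) and (E).

The integrands defining $G^{\theta_X}_{\varepsilon_j}(\varphi_j)$ converge locally uniformly on $U$ and are dominated by $C(\omega_{\varepsilon_j}+\omega_{\varphi_j})^n$. The total mass of $(\omega_{\varepsilon_j}+\omega_{\varphi_j})^n$ tends to $2^n\int\omega^n$. This equals $\int_U(\omega+\omega_\varphi)^n$ because $\varphi$ is bounded. So no mass escapes from $U$, and $G^{\theta_X}_{\varepsilon_j}(\varphi_j)\to G(\varphi)$.

For the entropy term, Fatou's lemma gives the first assertion. Dominated convergence gives the second, since $\gamma\in L^1(dV)$. ∎

**Lemma 5.2.** *Let $\psi\in\mathcal E$ be normalized, with $M(\psi)<\infty$. There are $\varepsilon_j\to0$ and $u_j\in\mathcal H_{\varepsilon_j}$ such that $u_j\to\psi$ in $L^1$ and $M_{\varepsilon_j}(u_j)\to M(\psi)$.*

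*Proof.* We use the usual smoothing of the density, as in [PTT, PT]. Write $\omega_\psi^n=f\,dV$, with $f$ in the Orlicz space $L\log L$. Choose smooth positive invariant $f_j$ of the same mass that converge to $f$ in that space. After passing to a subsequence, $f_j\to f$ almost everywhere, and $f_j\le\bar f$ for a single function $\bar f\ge1$ in $L\log L$. By (2.2), $\bar f(1+\log\bar f+|\gamma|)$ is integrable.

Let $\psi_j\in\mathcal E$ solve $\omega_{\psi_j}^n=f_j\,dV$. By (S1), $\psi_j$ is bounded and smooth on $U$. By (S3), $\psi_j\to\psi$ in $d_1$, so $G(\psi_j)\to G(\psi)$.

For psh functions, $L^1$ convergence implies $W^{1,1}$ convergence. So along a subsequence $m_{\psi_j}=m_\omega+Z\psi_j$ converges almost everywhere. The densities $v(m_{\psi_j})f_j$ of $\nu_{\psi_j}$ then converge almost everywhere and are dominated by $C\bar f$. By (E), their limit is the density of $\nu_\psi$. Dominated convergence gives convergence of the entropies, so $M(\psi_j)\to M(\psi)$.

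Finally, let $\psi_{j,\varepsilon}\in\mathcal H_\varepsilon$ have volume form proportional to $f_j\,dV$. By (S1) and Lemma 5.1, $\psi_{j,\varepsilon}\to\psi_j$ in $L^1$ and $M_\varepsilon(\psi_{j,\varepsilon})\to M(\psi_j)$ as $\varepsilon\to0$. Take a diagonal sequence. ∎

### Proof of part 1

Let $\psi$ be a normalized minimizer, so that $M(\psi)\le M(0)<\infty$. Take $u_j$ from Lemma 5.2 and write $M_j=M_{\varepsilon_j}$. By (S2), $e^{-u_j}$ is bounded in every $L^q$. We apply Proposition 4.3 twice, each time with $\delta=1/j$.

*First application.* Starting from $u_j$, we get a centre $\tilde u_j$ and a solution $u_j'$. By Hölder's inequality, $e^{-\kappa-s_0\tilde u_j}$ is bounded in $L^p$. So Lemma 4.1 bounds the entropy of $\nu_{u_j'}$. By Proposition 4.2, the $u_j'$ are uniformly bounded, and their Laplacians are bounded in every $L^q_{\rm loc}(U)$. Hence the $u_j'$ are bounded in $C^1_{\rm loc}(U)$.

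*Second application.* Starting from $u_j'$, we get a centre $\tilde u_j'$ and a solution $(\varphi_j,F_j)$. The two energy inequalities combine to give
$$M_j(\varphi_j)+s_0J_{\tilde u_j'}(\varphi_j)+s_0J_{\tilde u_j}(u_j')\le M_j(u_j)+2/j\longrightarrow M(\psi).\tag{5.1}$$
Lemma 4.1 and Proposition 4.2 apply again, now including its part 3. So the $\varphi_j$ are uniformly bounded, and a subsequence of $(\varphi_j,F_j)$ converges in $C^2_{\rm loc}(U)$. The limit $(\varphi,F)$ lies in $C^{2,1/2}_{\rm loc}(U)$, and $\omega_\varphi>0$ on $U$.

*The penalties vanish.* By Lemma 5.1 and the minimality of $\psi$,
$$\liminf M_j(\varphi_j)\ge M(\varphi)\ge M(\psi).$$
So both $J$-terms in (5.1) tend to $0$. By (4.1) and the lower bound in part 2 of Proposition 4.2,
$$d(\varphi_j-\tilde u_j')\to0\quad\text{and}\quad d(u_j'-\tilde u_j)\to0\qquad\text{in }L^2_{\rm loc}(U).$$
Hence $d(\varphi_j-u_j)\to0$ in $L^2_{\rm loc}(U)$. Since $U$ is connected, $\psi-\varphi$ is constant. In particular $\psi$ is bounded. Also, along a subsequence, $s_0(\varphi_j-\tilde u_j')$ converges locally uniformly on $U$ to a constant $c$.

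Passing to the limit in $(*)$ gives, on $U$,
$$v(m_\psi)\,\omega_\psi^n=e^{F+c}dV,\qquad L_\psi F=\operatorname{Tr}_\psi R-w(m_\psi).$$
The Schauder bootstrap shows that $\psi$ and $F$ are smooth on $U$. Finally,
$$S_v(\omega_\psi)=\operatorname{Tr}_\psi R-L_\psi F=w(m_\psi)\qquad\text{on }U\simeq X^{\rm reg}.\qquad∎$$

### Proof of part 2

By invariance and coercivity, $M$ has a $d_1$-bounded minimizing sequence. By (E), $G$ is bounded along it. So the entropies of $\nu_\psi$, and hence those of $\omega_\psi^n$, are bounded along it too. By (S3), a subsequence converges in $d_1$ after normalization. Entropy is weakly lower semicontinuous, so by (E) the limit minimizes $M$. ∎
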